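# Exact criteria for the local distinguishability of multipartite orthogonal product states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Small sets of orthogonal product states (OPSs) have been classified by enumerating their orthogonality graphs. This approach has reached five states on up to six parties and six states on two parties, and it leaves the exceptional graphs only partly decided. We obtain two exact criteria without enumerating orthogonality graphs. The first determines which graphs guarantee perfect discrimination by local operations and classical communication (LOCC). It covers up to six states on any number of parties in any dimensions, and any number of states when the graph can be realized with qutrits. The second decides each individual set of $n$ OPSs whose orthogonality relations are spread over at least $\binom n2-5$ subsystems. In particular, it settles all nine exceptional graphs of five five-partite OPSs, for all parameter values. Sets that satisfy the second criterion are distinguished with at most $n$ local measurements. For the other sets, the error is bounded away from zero independently of the number of rounds.

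**Keywords:** LOCC, orthogonal product states, orthogonality graph, antidistinguishability, quantum nonlocality

## 1 Introduction

When the parts of a quantum system are kept in different laboratories, their holders are often limited to local operations and classical communication (LOCC). Orthogonality then no longer ensures that an unknown state can be identified, so criteria for local distinguishability are needed.

Bennett et al. [1, 2] showed that even orthogonal product states (OPSs) can be locally indistinguishable. DiVincenzo et al. [3] described such sets by colored orthogonality graphs. Walgate and Hardy [4] introduced the usual proof of indistinguishability, which shows that no party has a nontrivial orthogonality-preserving measurement. Obstructions that survive in the limit of many rounds were developed in Refs. [5–7].

Graph theory has also been applied to bipartite sets of arbitrary size. Mintah et al. [8] used decompositions of Gram matrices to show that chordal graphs govern one-way LOCC. Kim et al. [9] asked which graphs guarantee two-way distinguishability, and found closure properties and classes of examples.

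Another line of work fixes the number of states and assumes that each pair is orthogonal on exactly one subsystem. It treats four states [10], five states on two to six parties [11–14], and six bipartite states [15]. Our starting point is the paper of Xu, Zhan, Yang and Jiang [13], who proved that 434 of the 443 graphs of five five-partite OPSs guarantee distinguishability. They related eight of the other graphs to a four-state tripartite problem, without deciding the five-state sets. For the ninth they proved indistinguishability when all local ranks equal two.

Here we identify one graph structure, called a core, that accounts for the exceptional cases. Table 1 lists the results. The number of parties is arbitrary throughout, and Theorems 1 and 3 allow a pair to be orthogonal on several subsystems.

**Table 1.** Results for $n$ OPSs.

| Range | Result |
|---|---|
| All graphs | No core implies distinguishability (Theorem 1) |
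| $n\le6$, or any graph realizable with qutrits | The graph guarantees distinguishability if and only if it has no core (Theorem 2) |
| At least $\binom n2-5$ colors, including all graphs of Refs. [13, 14] | Necessary and sufficient condition on the states themselves (Theorems 3 and 4) |

Section 2 collects definitions and lemmas. Section 3 proves the criterion for graphs, and Section 4 decides the exceptional cases. Section 5 concludes, and Appendix A contains a deferred proof.

## 2 Preliminaries

Let $\mathcal S=\{|\psi_i\rangle=\bigotimes_{p=1}^m|a_{p,i}\rangle : i\in V\}$, with $V=\{1,\dots,n\}$ and unit vectors $|a_{p,i}\rangle$. The *local rank* $r_p$ is the dimension of the span of the $|a_{p,i}\rangle$. We call $\mathcal S$ *distinguishable* if an LOCC protocol with finitely many rounds identifies every state with certainty. We call it *asymptotically distinguishable* if such protocols achieve arbitrarily small error.

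**Definition 1.** A *colored graph* $G$ is the complete graph on $V$ with its edges partitioned into classes $E_1,\dots,E_m$, some of which may be empty. The set $\mathcal S$ is *compatible* with $G$ if $\langle a_{p,i}|a_{p,j}\rangle=0$ whenever $ij\in E_p$. It *realizes* $G$ if, in addition, no other local inner product vanishes. For $W\subseteq V$, we write $E_p[W]$ for the graph on $W$ formed by the edges of color $p$.

Every set of OPSs is compatible with some colored graph. If $\mathcal S$ realizes $G$, then $G$ is its orthogonality graph [3].

**Definition 2.** A *cut* of a simple graph $F$ is a pair $(X,Y)$ of disjoint nonempty vertex sets such that every vertex of $X$ is adjacent to every vertex of $Y$, and every edge of $F$ has an end in $X\cup Y$.

Equivalently, the remaining vertices form a possibly empty clique that separates $X$ from $Y$ in the complement of $F$.

**Definition 3.** A *core* of $G$ is a set $W\subseteq V$ with $|W|\ge2$ such that, for every $p$, the graph $E_p[W]$ has no cut and is not the six-vertex graph $K_4\sqcup K_2$.

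If $xy$ is an edge of color $p$ in a core, then $(\{x\},\{y\})$ is not a cut. Hence every color occurring in a core occurs on two disjoint edges of it, and a core has at least four vertices.

**Definition 4.** For a simple graph $F$ on $W$, let $\mathcal C(F)$ be the cone of positive semidefinite matrices $B$ indexed by $W$ with $B_{ij}=0$ for all edges $ij$ of $F$. All other positions, including the diagonal, are called *free*. Let $\mathcal K(F)$ consist of the finite sums of matrices in $\mathcal C(F)$ that each vanish in at least one free position. Party $p$ is *unlocked* on $W$ if
$$A_p[W]:=\big(\langle a_{p,i}|a_{p,j}\rangle\big)_{i,j\in W}\in\mathcal K(E_p[W]),$$
and *locked* on $W$ otherwise.

The cone $\mathcal K(F)$ is closed, because it is a sum of finitely many closed convex cones of positive semidefinite matrices. It is invariant under congruence by invertible diagonal matrices, so normalization of the vectors is immaterial.

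**Definition 5.** A *representation* of $F$ assigns nonzero vectors $a_i$ to the vertices so that $a_i\perp a_j$ exactly when $ij$ is an edge. A Hermitian operator $H$ on their span is *admissible* if $\langle a_i|H|a_j\rangle=0$ for all edges $ij$. The graph $F$ is *rigid* if it has a representation for which all admissible operators are scalar.

The Gram matrix of such a representation spans an extreme ray of $\mathcal C(F)$. These rays were studied in Refs. [16, 17]. We need them to have no zeros other than the prescribed ones.

The first lemma is standard; compare Refs. [8, 18].

**Lemma 1.** Let $A$ be the Gram matrix of vectors $a_i$, and let $A=\sum_sB_s$ with $B_s\succeq0$. Then there is a POVM $\{M_s\}$ with $(B_s)_{ij}=\langle a_i|M_s|a_j\rangle$. Conversely, every POVM gives such a decomposition.

*Proof.* Let $L$ have columns $a_i$ and pseudoinverse $L^+$. The range of $B_s$ lies in that of $A=L^\dagger L$, so $M_s=(L^+)^\dagger B_sL^+$ satisfies $L^\dagger M_sL=B_s$. These operators sum to the projector onto the span of the $a_i$. Add the complementary projector to one of them. The converse is immediate. ∎

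**Lemma 2.** Let nonzero vectors $a_i$ satisfy $a_i\perp a_j$ for all edges $ij$ of $F$. Suppose that $F$ has a cut or is $K_4\sqcup K_2$. Then there is a POVM each of whose elements $M$ annihilates some $a_i$ and satisfies $\langle a_i|M|a_j\rangle=0$ for all edges $ij$.

*Proof.* For a cut $(X,Y)$, let $P$ project onto the span of $\{a_x:x\in X\}$. Then $P$ annihilates the vectors of $Y$, and $I-P$ annihilates those of $X$. Each edge has an end whose vector is an eigenvector of $P$, so $\{P,I-P\}$ has the required properties.

For $K_4\sqcup K_2$, let $a_1,\dots,a_4$ be mutually orthogonal and $a_5\perp a_6$. Let $Q_k$ project onto $a_k$ for $1\le k\le4$, and put $Q_0=I-Q_1-\dots-Q_4$. The cone
$$\Big\{t\in\mathbb R_{\ge0}^5:\ \sum_{k=0}^4t_k\langle a_5|Q_k|a_6\rangle=0\Big\}$$
contains $(1,\dots,1)$. It is cut out by two real equations, so its extreme vectors have at most three nonzero coordinates. Write $(1,\dots,1)$ as a sum of extreme vectors $t^{(s)}$, and take $M_s=\sum_kt_k^{(s)}Q_k$. ∎

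The measurement for a cut is the familiar splitting along a clique separator; compare Refs. [8, 9, 16]. The reduction lemmas used in Refs. [12, 13, 15] are instances with $|X|=1$. The next lemma, proved in Appendix A, provides a converse to Lemma 2.

**Lemma 3.** Let $F$ have no cut. Then $F$ is rigid in each of the following cases:

1. $F$ has a representation in $\mathbb C^3$.
2. $F$ has at most six vertices and is not $K_4\sqcup K_2$.

## 3 Local Distinguishability of Multipartite OPSs

We begin with a sufficient condition that holds for every $n$ and $m$.

**Theorem 1.** If $G$ has no core, then every set compatible with $G$ is distinguishable with at most $n-1$ local measurements.

*Proof.* Let $U$ be the set of states not yet excluded. If $|U|\ge2$, then $U$ is not a core, so Lemma 2 applies to some $E_p[U]$. Party $p$ performs that measurement. Every outcome excludes a state and leaves product states compatible with the graph induced on the survivors. Repeat until one state remains. ∎

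**Example 1.** The rule for $K_4\sqcup K_2$ is needed. On the vertices $1,2,3,4,u,v$, give color 5 to $uv$ and to all edges within $\{1,2,3,4\}$. For $k=1,\dots,4$, give color $k$ to $\{u,k\}$ and $\{v,k+1\}$, with $k+1$ read modulo 4. No color class has a cut on the whole vertex set. Yet there is no core. A core containing an edge of color $k\le4$ would contain all six vertices, which Definition 3 excludes, and color 5 has a cut on $\{1,2,3,4\}$. These six states are therefore always distinguishable.

For the converse we need an obstruction that applies even when the parties have nontrivial orthogonality-preserving measurements. Stopping a protocol at an intermediate stage is an idea from Refs. [1, 5, 6]. We combine it with functionals that separate the Gram matrices from the cones $\mathcal K$.

**Lemma 4.** Let $\mathcal S$ be compatible with $G$, and suppose that all $m$ parties are locked on a set $W$ with $|W|\ge2$. Then there is $\varepsilon>0$ such that every LOCC protocol satisfies
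$$\sum_{i\in W}\Pr(\text{error}\mid\psi_i)\ge\varepsilon .$$

*Proof.* Write $A_p=A_p[W]$ and $\mathcal K_p=\mathcal K(E_p[W])$.

(1) *Choice of constants.* By separation, there is a real linear functional on Hermitian matrices that is positive at $A_p$ and nonpositive on $\mathcal K_p$. Subtracting a small multiple of the trace and rescaling gives a functional $f_p$ with
$$f_p(A_p)>0,\qquad f_p<0\ \text{on }\mathcal K_p\setminus\{0\},\qquad f_p(B)\le\operatorname{tr}B\ \text{ for }B\succeq0 .$$

Call $B\succeq0$ *$p$-regular* if its entries in all free positions of $E_p[W]$ have modulus at least $\eta\operatorname{tr}B$. For sufficiently small $\eta\in(0,1)$, the following hold for all $p$:

- (i) $A_p$ is $p$-regular.
- (ii) If $B\succeq0$ is not $p$-regular and $f_p(B)>0$, then $|B_{ij}|\ge\eta\operatorname{tr}B$ for some edge $ij$ of $E_p[W]$.

Property (i) holds because $A_p\notin\mathcal K_p$ has no zero in a free position. If (ii) failed for a sequence $\eta\to0$, counterexamples of trace one would have a limit point $B$. This matrix would vanish on all edges and in some free position. Thus $B\in\mathcal K_p\setminus\{0\}$ and $f_p(B)\ge0$, a contradiction.

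(2) *Stopping the protocol.* We may assume that every outcome has a single Kraus operator and is announced. A node $\nu$ of the protocol tree then carries a product operator $\bigotimes_pL_p$. Let $B_p^\nu$ be the Gram matrix of the vectors $L_p|a_{p,i}\rangle$, $i\in W$, and put
$$T(\nu)=\prod_p\operatorname{tr}B_p^\nu,\qquad \Phi(\nu)=\prod_p\max\{f_p(B_p^\nu),0\}\le T(\nu).$$
A local measurement splits one of these matrices into a sum and leaves the others unchanged. Hence $\Phi(\nu)$ is at most the sum of $\Phi$ over the children of $\nu$.

Call $\nu$ regular if each $B_p^\nu$ is $p$-regular. The root is regular by (i). Stop each branch at its first irregular node, or at its leaf if it has none. The set $\mathcal N$ of stopping nodes satisfies
$$\sum_{\nu\in\mathcal N}\Phi(\nu)\ge\prod_pf_p(A_p).\tag{1}$$

(3) *Error at a stopping node.* Fix $\nu\in\mathcal N$ with $\Phi(\nu)>0$. Let $\varphi_i$ be the unnormalized state at $\nu$ on input $\psi_i$, and put $P_i=\|\varphi_i\|^2$. Then $\sum_{i\in W}P_i\le T(\nu)$. Let $e_i$ be the probability, on input $\psi_i$, that the protocol passes through $\nu$ and answers wrongly. We claim that
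$$\sum_{i\in W}e_i\ge\eta^{2m}T(\nu).\tag{2}$$

If $\nu$ is a regular leaf, then every $P_i\ge\eta^mT(\nu)$. The answer at $\nu$ is wrong for some $i\in W$, which gives (2).

Otherwise the parent of $\nu$ is regular, so only the party $p$ that measured last has an irregular matrix. Choose an edge $ij$ by (ii). This position is free for every other party, so
$$|\langle\varphi_i|\varphi_j\rangle|\ge\eta^mT(\nu).$$
Let $\Pi$ be the POVM element for the answer $i$ in the remainder of the protocol. Inserting $\Pi+(I-\Pi)$ and using the Cauchy–Schwarz inequality gives
$$|\langle\varphi_i|\varphi_j\rangle|\le\sqrt{P_ie_j}+\sqrt{e_iP_j}\le\sqrt{T(\nu)(e_i+e_j)} .$$
This proves (2).

Summing (2) over these nodes and using (1) proves the lemma with $\varepsilon=\eta^{2m}\prod_pf_p(A_p)$. ∎

**Theorem 2.** Suppose that $n\le6$, or that $G$ has a realization with all local ranks at most three. Then the following are equivalent:

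1. $G$ has no core.
2. Every realization of $G$, in any dimensions, is distinguishable.
3. Every realization of $G$, in any dimensions, is asymptotically distinguishable.

*Proof.* Theorem 1 gives $1\Rightarrow2$, and $2\Rightarrow3$ is trivial.

Suppose that $W$ is a core. By Lemma 3, each $E_p[W]$ has a representation with only scalar admissible operators. Let $R_p$ be its Gram matrix. By Lemma 1, every decomposition of $R_p$ within $\mathcal C(E_p[W])$ consists of multiples of $R_p$. Since $R_p$ has no zero in a free position, $R_p\notin\mathcal K(E_p[W])$.

Let $J_p$ be the adjacency matrix of the complement of $E_p$ on $V$, and set
$$A_p=(R_p\oplus0)+t(nI+J_p).$$
For small $t>0$, this matrix is positive definite and vanishes exactly on $E_p$. Its restriction to $W$ stays outside the closed cone $\mathcal K(E_p[W])$. Take local vectors with Gram matrices $A_p$ and normalize them. They realize $G$, and all parties are locked on $W$. By Lemma 4, statement 3 fails. ∎

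The indistinguishable sets just constructed have $r_p=n$ for every $p$, so the obstruction does not depend on small local ranks.

Theorem 2 also shows that the classification problem is hard for unbounded $n$ and $m$, even for graphs realizable with qubits.

**Corollary 1.** For colored graphs in which every color class is a matching, it is coNP-complete to decide whether all realizations are distinguishable.

*Proof.* A matching is represented in $\mathbb C^2$ by giving different orthonormal bases to its edges and a generic vector to its isolated vertices. Thus Theorem 2 applies. A matching has a cut exactly when it has one edge. Hence the cores are the sets of at least two vertices in which no color occurs exactly once. This proves membership in coNP.

For hardness, let $\Gamma$ be a $k$-partite graph with parts $V_1,\dots,V_k$, where $k\ge3$ is part of the input. Deciding whether $\Gamma$ has a $k$-clique is NP-complete. Replace each vertex $v$ by a block $\{v_1,v_2,v_3,v_4\}$, and let $x\mapsto x^*$ exchange $v_1\leftrightarrow v_2$ and $v_3\leftrightarrow v_4$. Use the following color classes:

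- $\{v_1v_2,v_3v_4\}$ and $\{v_1v_3,v_2v_4\}$, for each $v$;
- $\{xy,x^*y^*\}$, for $x,y$ in the blocks of two adjacent vertices;
- $\{xy\}$, for $x,y$ in the blocks of two distinct nonadjacent vertices;
- $c_i=\{v_1v_4:v\in V_i\}\cup\{v_2v_3:v\in V_{i-1}\}$, for $i$ modulo $k$.

The blocks of a $k$-clique form a core. Conversely, a core has at least four vertices and cannot be a single block, in which some $c_i$ occurs once. It therefore meets at least two blocks. The classes between blocks force the corresponding vertices to form a clique, and force the core to be closed under $*$. The classes $\{v_1v_2,v_3v_4\}$ then force it to consist of whole blocks. If the clique meets $V_{i-1}$, the class $c_i$ forces it to meet $V_i$. So the clique has $k$ vertices. ∎

## 4 Local Indistinguishability of the Exceptional Cases

A core alone does not decide an individual set, since every graph has distinguishable realizations [9]. We now determine which sets are indistinguishable when the graph has many colors.

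**Lemma 5.** If $G$ uses at least $\binom n2-5$ colors, then it has at most one core. That core is of one of two types:

- **Type I:** four vertices and three colors, each on two disjoint edges.
- **Type II:** five vertices and five colors, each on two disjoint edges.

*Proof.* Define the *excess* of an edge set as its size minus its number of colors. Adding edges never lowers the excess, so every edge set of $G$ has excess at most 5.

Each color in a $k$-vertex core occurs on two disjoint edges, so the core has excess at least $\frac12\binom k2$. Thus $k\in\{4,5\}$. For $k=5$ equality is forced, which gives type II. For $k=4$, two incident edges of one color would give a cut, so the core is of type I.

Suppose that $W$ and $W'$ are distinct cores, with $x\in W'\setminus W$. At least three colors meet $x$ within $W'$. For each of these colors, adding its two edges in $W'$ to the edges of $W$ raises the excess by at least one. The result has excess at least $3+3=6$, a contradiction. ∎

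For five five-partite OPSs, these are the two exceptional types of Ref. [13]. Type I covers its cases (5-1)–(5-8), and type II is its case (5-9). Theorem 1 and Lemma 5 therefore already give its 434 distinguishable cases.

**Theorem 3.** Let $\mathcal S$ be compatible with a colored graph $G$ that uses at least $\binom n2-5$ colors. Then the following are equivalent:

1. $G$ has no core, or some party is unlocked on its core.
2. $\mathcal S$ is distinguishable with at most $n$ local measurements.
3. $\mathcal S$ is asymptotically distinguishable.

*Proof.* The implication $2\Rightarrow3$ is trivial, and $3\Rightarrow1$ follows from Lemma 4. For $1\Rightarrow2$, Theorem 1 covers graphs without a core. Suppose that party $q$ is unlocked on the core $W$. Let $U$ denote the set of surviving states.

(1) *Reduction to the core without disturbing party $q$.* Suppose that $U\supsetneq W$, and let $N$ be the number of edges within $U$ that are not within $W$. The core has excess at least 3, so these edges carry at least $N-2$ colors that are absent from $W$.

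If $|U|=|W|+1$, then $N\ge4$, and each such color forms a star within $U$. If $|U|\ge|W|+2$, then $N\ge9$, and all but at most two such colors occur on a single edge within $U$. In both cases at least two colors have a cut on $U$.

Some party other than $q$ can therefore apply Lemma 2. Repeat this step while $U\supsetneq W$. If $U$ ceases to contain $W$, it contains no core, and Theorem 1 finishes the protocol. Otherwise we reach $U=W$ with the local states of $q$ unchanged.

(2) *Removal of the core.* By Lemma 1, party $q$ has a measurement that preserves all relations of $E_q[W]$ and creates a zero in a free position for every outcome.

A diagonal zero excludes a state, after which Theorem 1 applies.

An off-diagonal zero makes a pair $ij\notin E_q$ orthogonal on subsystem $q$. Recolor $ij$ with $q$. The surviving states are compatible with the recolored graph on $W$. The former color of $ij$ now occurs on one edge, so $W$ is no longer a core. For type I there are no other candidates. For type II, every four-vertex subset had five colors before the recoloring and has at least four afterwards, whereas a four-vertex core has at most three. Hence the recolored graph has no core, and Theorem 1 applies.

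Every measurement except possibly that of step (2) excludes a state, so at most $n$ are used. ∎

For $n\le4$ the hypothesis of Theorem 3 always holds. For $n=5$ it asks for at least five colors.

It remains to make the criterion explicit. States are called *antidistinguishable* if some POVM excludes at least one of them with every outcome [18]. A party with an additional orthogonality relation inside the core is unlocked by definition, so we may assume that the party in question has none.

**Theorem 4.** Let $W$ be a core of type I or II. Fix a party $p$ whose vectors $a_i=a_{p,i}$, $i\in W$, represent $F=E_p[W]$, and let $A=A_p[W]$.

(a) If $F$ has no edges, then $p$ is unlocked if and only if the $a_i$ are antidistinguishable.

(b) If $W=\{1,2,3,4\}$ and $F$ has edges $12$ and $34$, then $p$ is unlocked if and only if
$$\left\|\begin{pmatrix}|\langle a_1|a_3\rangle|&|\langle a_1|a_4\rangle|\\ |\langle a_2|a_3\rangle|&|\langle a_2|a_4\rangle|\end{pmatrix}\right\|\le1,\tag{3}$$
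where $\|\cdot\|$ is the operator norm.

(c) If $W=\{1,\dots,5\}$ and $F$ has edges $12$ and $34$, then $p$ is unlocked if and only if the following semidefinite system is feasible:
$$A=\sum_{k=1}^4B_k,\qquad B_k\succeq0,\qquad (B_k)_{12}=(B_k)_{34}=(B_k)_{k5}=0.\tag{4}$$
If $a_1,\dots,a_4$ span a plane with projector $P$, this is equivalent to
$$Pa_5=\sum_{k=1}^4x_ka_k\quad\text{for some }x_k\in\mathbb C\text{ with }\sum_k|x_k|\le1.\tag{5}$$

*Proof.* (a) Applying Lemma 2 to a single edge shows that a matrix $B\succeq0$ with an off-diagonal zero is a sum of two positive semidefinite matrices, each with a diagonal zero. Thus $\mathcal K(F)$ is generated by matrices with a diagonal zero. By Lemma 1, membership in this cone means antidistinguishability, as in Ref. [18].

(b) We use the comparison-matrix argument known from the theory of factor width two [19]. Let $N$ have zero diagonal and off-diagonal entries $|A_{ij}|$. Its largest eigenvalue $\rho$ equals the norm in (3) and has a positive eigenvector $x$. For a matrix $B$, let $\widehat B$ have the same diagonal and off-diagonal entries $-|B_{ij}|$.

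The free off-diagonal positions form a cycle. If $B\in\mathcal C(F)$ vanishes in a free position, its nonzero off-diagonal entries form a union of paths. A diagonal unitary then conjugates $B$ into $\widehat B$, so $\widehat B\succeq0$. If $A$ is a sum of such matrices $B_s$, the triangle inequality gives
$$(1-\rho)\,x^Tx=x^T\widehat Ax\ge\sum_sx^T\widehat B_sx\ge0 .$$

Conversely, let $\rho\le1$. Then $A$ is the sum of $(1-\rho)I$ and the positive semidefinite blocks
$$\begin{pmatrix}|A_{ij}|\,x_j/x_i&A_{ij}\\ A_{ji}&|A_{ij}|\,x_i/x_j\end{pmatrix},$$
placed in rows and columns $i,j$ for each free pair $i<j$. Hence $A\in\mathcal K(F)$.

(c) A solution of (4) shows that $A\in\mathcal K(F)$. For the converse, consider a matrix in $\mathcal C(F)$ with a zero in a free position. A diagonal zero forces a zero in some position $(k,5)$ with $k\le4$. If the zero is at $(i,j)$ with $i\in\{1,2\}$ and $j\in\{3,4\}$, then $(\{i\},\{j\})$ is a cut of $F+ij$. Lemma 2 splits the matrix into two with diagonal zeros. Collecting terms gives (4).

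Now assume that $a_1,\dots,a_4$ span a plane, and let $k'$ be the neighbor of $k$ in $F$. Given (4), let $\{M_k\}$ be the POVM from Lemma 1. On the plane, $PM_kP$ is diagonal in two different orthonormal bases, so $PM_kP=t_kP$. Put $s_k=\langle a_5|M_k|a_5\rangle$. Then $\sum_kt_k=\sum_ks_k=1$.

The vector $PM_ka_5$ is orthogonal to $a_k$, so it equals $x_{k'}a_{k'}$, where
$$|x_{k'}|=|\langle a_{k'}|M_k|a_5\rangle|\le\sqrt{t_ks_k}.$$
Summing over $k$ and using the Cauchy–Schwarz inequality gives (5).

Conversely, assume (5). Then $A$ is a convex combination of the following matrices:

- the Gram matrix of $(a_1,\dots,a_4,\,x_ka_k/|x_k|)$, with weight $|x_k|$, for each $x_k\ne0$;
- the Gram matrix of $(a_1,\dots,a_4,z)$, with weight $1-\sum_k|x_k|$, where $z$ is an auxiliary unit vector orthogonal to the plane.

Each lies in $\mathcal C(F)$ and vanishes in a free position. ∎

**Corollary 2.** Let five five-partite OPSs realize one of the nine exceptional graphs of Ref. [13].

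1. In cases (5-1)–(5-8), they are distinguishable if and only if one of the three parties whose colors occur in the core satisfies (3), or one of the other two parties holds antidistinguishable local states on the core.
2. In case (5-9), they are distinguishable if and only if (4) is feasible for at least one party.

Here the states are relabeled for each party as in Theorem 4. When the condition fails, the set is not even asymptotically distinguishable.

In the first case, the two parties with no relation inside the core cannot be ignored. Start with the realization built in Theorem 2, and replace the Gram matrix of one such party $q$ by $I+J_q/n$. On the core, this is a sum of positive semidefinite blocks of size at most two, so $q$ is unlocked. The set becomes distinguishable although the three parties of the core remain locked.

In the second case, suppose that all local ranks equal two. Then $Pa_5=a_5$ is a unit vector, and (5) would force it to be parallel to some $a_k$. It would then be orthogonal to $a_{k'}$, contrary to the graph. This recovers Theorem 2 of Ref. [13] and extends it to asymptotic LOCC.

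**Example 2.** Index five states and five qutrits by $\mathbb Z_5$, and write $|\pm\rangle=(|0\rangle\pm|1\rangle)/\sqrt2$. For $0\le\theta_p<\pi/2$, let
$$|a_{p,p+1}\rangle=|0\rangle,\quad|a_{p,p-1}\rangle=|1\rangle,\quad|a_{p,p\pm2}\rangle=|\pm\rangle,\quad|a_{p,p}\rangle=\cos\theta_p\,|y\rangle+\sin\theta_p\,|2\rangle,$$
where $|y\rangle=(|0\rangle+i|1\rangle)/\sqrt2$. These states realize case (5-9).

Each of $|0\rangle,|1\rangle,|\pm\rangle$ has overlap of modulus $1/\sqrt2$ with $|y\rangle$. Any expansion of $\cos\theta_p|y\rangle$ in these vectors therefore has $\sum_k|x_k|\ge\sqrt2\cos\theta_p$. The expansion in $|0\rangle,|1\rangle$ attains this bound. By (5), the set is distinguishable exactly when
$$\max_p\theta_p\ge\pi/4 .$$

**Remark.** The proof of Theorem 4(b) uses only that the free off-diagonal positions form a cycle. It therefore also decides the exceptional graph of five bipartite OPSs [11], in which both colors are 5-cycles. If $\rho\le1$ for one party, that party can reduce the candidates to at most two, which the other party distinguishes. Otherwise Lemma 4 rules out asymptotic discrimination.

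## 5 Conclusion

For any number of parties, cores are the only obstruction to a graph guaranteeing local distinguishability, provided that there are at most six states or that the graph is realizable with qutrits. When at least $\binom n2-5$ colors occur, a test on the local Gram matrices decides every individual set, and finite and asymptotic LOCC give the same answer. This completes the classification of five OPSs whose graphs have five or more colors.

Two questions remain outside these results. Theorem 2 does not cover graphs on seven or more vertices that require a local dimension of at least four. For five states with three or four colors, it identifies the exceptional graphs, but we have not obtained an exact test for the individual sets.

## Appendix A: Proof of Lemma 3

Call two vertices *twins* if they have the same neighbors. Suppose that $v'$ is a twin of $v$. A cut of $F-v'$ extends to a cut of $F$ by placing $v'$ wherever $v$ is placed, so $F-v'$ has no cut. If $F-v'$ is rigid, setting $a_{v'}=a_v$ shows that $F$ is rigid.

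We may therefore assume that $F$ has no twins. The vectors in any representation are then pairwise nonparallel. Put $\omega=e^{2\pi i/3}$.

### A.1 Graphs representable in $\mathbb C^3$

Let $D$ be the set of vertices of degree at least two.

If $D$ is empty, then $F$ is either a single vertex, which is rigid, or a matching with at least two edges and at most one isolated vertex. In the latter case, assign different orthonormal bases of $\mathbb C^2$ to the edges and a generic vector to the isolated vertex. An admissible operator is diagonal in two different bases, so it is scalar.

Now let $D$ be nonempty, and fix a representation in $\mathbb C^3$. For $i\in D$, the vectors of the neighbors of $i$ span $a_i^\perp$. Hence $a_i$ is an eigenvector of every admissible operator. Each vertex of $D$ also has a neighbor in $D$, since two neighbors of degree one would be twins.

If all admissible operators are scalar, we are done. Suppose that an admissible $H$ is not scalar. We first show that two components of $F$ contain edges.

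(1) Suppose that $D$ is a clique, and take $i\in D$. Since $(\{i\},D\setminus\{i\})$ is not a cut, some edge avoids $D$. That edge is a component.

(2) Suppose that $D$ is not a clique. Then $H$ has two eigenvectors that are neither parallel nor orthogonal, so $H=\alpha I+\beta|x\rangle\langle x|$ for a unit vector $x$ and $\beta\ne0$. By admissibility, every edge meets $Y=\{i:a_i\perp x\}$. No $a_k$ is parallel to $x$, because $(\{k\},Y)$ would be a cut. Thus $D\subseteq Y$.

Take adjacent $i,j\in D$. Since $x^\perp$ is a plane, neither has another neighbor in $D$. Every edge of their component therefore meets $\{i,j\}$. As $(\{i\},\{j\})$ is not a cut, another component contains an edge.

In both cases, choose adjacent $i,j\in D$ and an edge $uv$ in another component. In an orthonormal basis beginning with the directions of $a_i,a_j$, all admissible operators are diagonal. Apply a unitary to the vectors of the component of $uv$ so that $a_u\propto(1,1,1)$ and $a_v\propto(1,\omega,\omega^2)$. The edge $uv$ then imposes two independent real equations on the diagonal, whose solutions are the scalars.

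This remains true under small unitary rotations of the components. Generic small rotations remove all orthogonality between different components. The result is a representation of $F$ with only scalar admissible operators.

### A.2 At most six vertices, with a 4-cycle

Let $\{a,a'\}$ and $\{b,b'\}$ be the opposite pairs of a 4-cycle, which need not be induced. They do not form a cut, so there is an edge $uv$ disjoint from them. Thus $F$ has six vertices. All degrees are at most three, since a vertex together with four neighbors would form a cut.

If $aa'$ is an edge, neither of its ends is adjacent to $u$ or $v$. Otherwise, since $a,a'$ are not twins, one of them has a neighbor in $\{u,v\}$. Say $au$ is an edge. As $(\{a\},\{b,b',u\})$ is not a cut, $a'v$ is also an edge.

So $\{a,a'\}$ is either an edge or is matched to $\{u,v\}$, and the same holds for $\{b,b'\}$. If both pairs are edges, then $F=K_4\sqcup K_2$. Two graphs remain, and we may assume that $\{a,a'\}$ is matched. Represent them by $a=(0,1,0,0)$, $a'=(1,-1,0,0)$ and the following vectors.

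| Pair $\{b,b'\}$ | $b$ | $b'$ | $u$ | $v$ |
|---|---|---|---|---|
| edge | $(0,0,1,0)$ | $(0,0,0,1)$ | $(1,0,1,1)$ | $(1,1,\omega,\omega^2)$ |
| matched | $(0,0,0,1)$ | $(0,0,1,-1)$ | $(1,0,1,0)$ | $(1,1,-1,-1)$ |

The 4-cycle forces an admissible operator to be block diagonal on $\mathbb C^2\oplus\mathbb C^2$. The edges $au$ and $a'v$ force the first block to be $\lambda I$.

In the first row, $bb'$ makes the second block $\operatorname{diag}(\mu,\mu')$, and $uv$ gives $\lambda+\mu\omega+\mu'\omega^2=0$. Hence $\lambda=\mu=\mu'$. In the second row, $bu$ and $b'v$ make the second block $\mu I$, and $uv$ gives $\lambda=\mu$. Both graphs are rigid.

### A.3 At most six vertices, with no 4-cycle

By A.1, it suffices to show that every graph with at most six vertices and no 4-cycle has a representation in $\mathbb C^3$ by pairwise nonparallel vectors. We prove this by induction, allowing cuts and twins.

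A vertex of degree at most one can be removed and then restored with a generic vector orthogonal to that of its neighbor, if it has one. So assume that all degrees are at least two.

If there is a 5-cycle, it has no chord, and a sixth vertex can only be adjacent to two consecutive vertices of it. If there is a 6-cycle but no 5-cycle, the graph is $C_6$. Otherwise all cycles are triangles. The graph is then one triangle, or two triangles that share a vertex, are disjoint, or are joined by one edge.

With $e_1,e_2,e_3$ the standard basis, these graphs have the following representations.

| Graph | Vectors |
|---|---|
| $C_5$ with a triangle on one edge | $e_1,e_2,e_3,(1,0,1),(1,1,-1),(0,1,1)$ |
| $C_6$ | $e_1,e_2,(1,0,1),(1,2,-1),(3,-1,1),(0,1,1)$ |
| triangles sharing a vertex | $e_1,e_2,e_3,(0,1,1),(0,1,-1)$ |
| disjoint triangles | $e_1,e_2,e_3,(1,2,2),(2,1,-2),(2,-2,1)$ |
| triangles joined by an edge | $e_1,e_2,e_3,(0,1,1),(1,1,-1),(2,-1,1)$ |

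The graphs $C_5$ and $K_3$ are induced subgraphs of the first entry. ∎
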